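\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{\mathrm{CAT}(0)}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title[A short proof of the Tits Alternative in dimension $2$]{A short proof of the Tits Alternative for $2$-dimensional $\cat$ complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Osajda and Przytycki established the Tits Alternative for groups acting on $2$-dimensional $\cat$ complexes with cell stabilisers of bounded order. We give a short proof of their theorem, based on the Gauss--Bonnet formula and an elementary recurrence argument for galleries.
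\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a $2$-dimensional simplicial complex whose triangles and edges carry smooth Riemannian metrics that agree on common edges, and let $d$ be the resulting quotient pseudometric \cite[I.5.19]{BH}. As in \cite{OP22}, we call $X$ a \emph{triangle complex} if every metric ball meets only finitely many isometry types of simplices. The complex need not be locally finite, and its edges need not be geodesics. Groups act by simplicial isometries. An action is \emph{almost free} if the stabilisers of simplices have uniformly bounded order. It is \emph{without inversions} if the stabiliser of each simplex fixes that simplex pointwise.

This article contains a new proof of the following theorem.

\begin{main}[Osajda--Przytycki {\cite[Thm~A]{OP22}}]
\label{thm:main}
If a finitely generated group $G$ acts almost freely on a $\cat$ triangle complex, then either $G$ has a nonabelian free subgroup, or $G$ is virtually cyclic or virtually $\Z^2$.
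\end{main}

The first step is to dispose of the Riemannian metrics. By a \emph{Euclidean complex} we mean a simplicial complex of dimension $\leq 2$ with a positive length $|f|$ assigned to each edge $f$, so that the strict triangle inequalities hold in each triangle. We regard each triangle as a Euclidean one, and we use its angles as lengths of edges in the vertex links. The \emph{link condition} says that every cycle in every vertex link has length $\geq 2\pi$. We make no finiteness assumption on a Euclidean complex, and we never use a global metric on it.

\begin{main}
\label{thm:flat}
Let $G$ act on a $\cat$ triangle complex $X$. Then $X$ has a $G$-invariant subdivision $Y$, on which $G$ acts without inversions, with the following property. If each edge of $Y$ is assigned the distance in $X$ between its endpoints, then $Y$ is a simply connected Euclidean complex satisfying the link condition.
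\end{main}

\subsection*{Motivation and relation to other results}
The alternative is named after Tits, who proved it for linear groups \cite{T}. Ballmann and Brin \cite{BB} showed that a group acting properly and cocompactly on a $2$-dimensional $\cat$ complex is virtually abelian or has a nonabelian free subgroup. Subgroups of such groups were treated much later. Infinite torsion subgroups were excluded by Norin, Osajda and Przytycki \cite{NOP}, and recently in all dimensions by Hou, Izeki, Ji, Karlsson and Wu \cite{HIJKW}. The Tits Alternative was obtained for `recurrent' complexes in \cite{OP21}, and for all triangle complexes in \cite{OP22}. We know of no other proof of Theorem~\ref{thm:main}.

In \cite{OP21,OP22} the free group comes from paths that leave an edge of degree $\geq 3$ perpendicularly and return perpendicularly to one of its translates. The difficulty is to make the return \emph{exactly} perpendicular. In \cite{OP22} this is achieved by unfolding the complex and proving a dichotomy. Either there is a rank~$1$ element, which leads to a free group by a separate argument, or the complex is piecewise Euclidean and `extrational', and then Poincar\'e recurrence applies.

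Our main observation is that no dichotomy is needed. If a path may slide along every edge that it crosses, then exact returns exist whatever the angles are (Proposition~\ref{prop:return}). To see this, we first find approximate returns whose error is much smaller than the angles at which they cross the edges. Unless one of these is already exact, we combine them into an approximate return whose holonomy is a reflection. Traversing that one twice cancels the error. Thus we use no unfolding of links, no rank~$1$ isometries or boundaries at infinity, no rationality of links, and no geodesic flow. We also do not need the local characterisation of $\cat$ triangle complexes \cite[Thm~E]{OP22}.

Several ideas are borrowed. The division into Propositions~\ref{prop:thin} and~\ref{prop:thick}, and the use of three triangles around an edge, come from \cite{OP21,OP22}. Proposition~\ref{prop:thin} is a case of \cite[Prop~3.7]{OP21}. We reprove it for completeness, following the first half of the original argument and replacing the second half, which relies on accessibility, by a shorter one. Our directed galleries are a variant of the sheared geodesics of \cite[\S8]{OP22}, which slide only along edges that they meet perpendicularly. The weights in Lemma~\ref{lem:flux} come from the Liouville measure of \cite[\S3]{BB}, and Lemma~\ref{lem:approx} is a quantitative relative of the recurrence arguments in \cite{BB} and \cite[\S2]{OP21}. Traversing twice a trajectory with reflecting holonomy is a classical device in polygonal billiards, see \cite{VGS}. Finally, for complexes with geodesic edges the passage to Euclidean triangles is standard, see \cite[\S1]{NOP}.

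\subsection*{Organisation}
Theorem~\ref{thm:flat} is proved in Section~\ref{sec:flat}. In Section~\ref{sec:cocompact} we reduce Theorem~\ref{thm:main} to Proposition~\ref{prop:thick}, which concerns complexes with an edge of degree $\geq 3$. In Section~\ref{sec:directed} we show that directed galleries never close up, and in Section~\ref{sec:recurrence} that they do close up modulo~$G$. These two facts yield the free group in Section~\ref{sec:free}.

\section{Comparison triangles}
\label{sec:flat}

We recall some properties of a $\cat$ space. Local geodesics are geodesics, and geodesics are determined by their endpoints and depend on them continuously \cite[II.1.4]{BH}. The Alexandrov angle $\angle_y$ satisfies the triangle inequality and is bounded above by the comparison angle $\overline\angle_y$ \cite[I.1.14 and II.1.7]{BH}. By Alexandrov's lemma \cite[I.2.16]{BH}, if a geodesic $ww'$ contains $z$ and avoids $y$, then
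\begin{equation}
\label{eq:alex}
\angle_y(w,z)+\angle_y(z,w')\leq \overline\angle_y(w,w').
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
\textbf{Step 1.} \emph{The subdivision.}
A triangle complex has a barycentric subdivision into smooth triangles that is invariant under all automorphisms and is constructed once for each isometry type of triangle \cite[\S2]{NOP}. Replace $X$ by this subdivision. Now the vertices of each triangle are labelled $0,1,2$, and $G$ preserves the labels. An isometry of a triangle fixing its vertices is the identity. We make the choices below once for each isometry type of labelled triangle. They are then $G$-invariant, and they put only finitely many new vertices on each edge of $X$.

Identify a triangle $T$ with an affine triangle, and cut it into $n^2$ congruent \emph{cells} by lines parallel to its sides. Let $P$ be a cell and let $c$ be its barycentre. As $n\to\infty$, the metric of $T$ on $P$, rescaled by $n$, becomes $C^\infty$-close to a constant metric from a compact family, uniformly in $P$. So for large $n$, in normal coordinates at $c$, the rescaled cell is $C^1$-close to a straight triangle with barycentre at the origin. In particular, each point of $\partial P$ is joined to $c$ by a Riemannian geodesic lying in the interior of $P$ except for its endpoint. We call it a \emph{spoke}. Distinct spokes meet only at~$c$, and each side of $P$ subtends at $c$ an angle $<\pi$. Away from its endpoint a spoke is a local geodesic of $X$, so spokes are geodesics of $X$.

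The vertices of $Y$ are the vertices of $X$, the corners of all cells, and the barycentres of all cells. We obtain the triangles of $Y$ by cutting each cell $P$ along the spokes to all the vertices lying on $\partial P$. Clearly $G$ acts on $Y$ without inversions. The space $(X,d)$ is contractible, and the open stars of the vertices of $X$ are open in it. By simplicial approximation, $X$ and hence $Y$ are simply connected as simplicial complexes.

\smallskip
\noindent\textbf{Step 2.} \emph{The link condition.}
Each triangle of $Y$ has vertices $c,y,y'$, where $cy$ and $cy'$ are distinct spokes at angle $<\pi$. None of these three points lies on the geodesic between the other two, so the strict triangle inequalities hold. Thus $Y$ is a Euclidean complex, and its angles are comparison angles in $X$.

The link of a barycentre $c$ is a circle. Its length is $\geq 2\pi$, since the angles between consecutive spokes add up to $2\pi$.

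Let $y$ be any other vertex. A cycle $w_1,\ldots,w_m$ in its link determines a disc $D\subset X$, the union of the triangles $yw_iw_{i+1}$. The point of the construction is that all the edges of $\partial D$ are spokes, hence geodesics. Suppose that the cycle has length $<2\pi$. For $z\in\partial D$, apply \eqref{eq:alex} and the triangle inequality for angles along the two arcs of $\partial D$ from $w_1$ to $z$. This gives
\[
2\,\angle_y(w_1,z)\leq \sum_i\overline\angle_y(w_i,w_{i+1})<2\pi,
\]
so the geodesic $w_1z$ avoids $y$. Hence the geodesic cone from $w_1$ over $\partial D$ is a singular disc avoiding $y$. By compactness it also avoids some interior point $x$ of a triangle of $D$. Together with $D$ it forms a $2$-cycle that is nontrivial in $H_2(X,X\setminus\{x\})\cong\Z$. This is impossible, since $X$ is contractible.
\end{proof}

\section{Cocompact subcomplexes}
\label{sec:cocompact}

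\emph{From now on, $Y$ is a simply connected Euclidean complex satisfying the link condition, and $G$ is a group acting on $Y$ almost freely and without inversions, preserving the edge lengths.}

A subcomplex $Z\subset Y$ is \emph{cocompact} if it is $G$-invariant and has finitely many orbits of simplices. It is then locally finite. The \emph{degree} of an edge in~$Z$ is the number of triangles of $Z$ containing it. We call $Z$ \emph{essential} if it is a nonempty union of triangles and all its edges have degree $\geq 2$. It is \emph{thick} if moreover some edge has degree $\geq 3$.

\begin{prop}
\label{prop:thin}
Suppose that $G$ is finitely generated and that $Y$ has no thick cocompact subcomplex. Then $G$ satisfies the conclusion of Theorem~\ref{thm:main}.
\end{prop}

\begin{prop}
\label{prop:thick}
If $Y$ has a thick cocompact subcomplex, then $G$ has a nonabelian free subgroup.
\end{prop}

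\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Y$ be given by Theorem~\ref{thm:flat}. The action on $Y$ is still almost free, so one of Propositions~\ref{prop:thin} and~\ref{prop:thick} applies.
\end{proof}

Before proving Proposition~\ref{prop:thin}, we fix some terminology. A \emph{step} is an ordered pair $(T,T')$ of distinct triangles with a common edge, which the step \emph{crosses}. A \emph{gallery} is a sequence of triangles $T_0,\ldots,T_n$ in which each $(T_{i-1},T_i)$ is a step.

Consider a complex whose $2$-cells are embedded polygons. A \emph{disc diagram} is a combinatorial map to it from a compact contractible planar complex~$D$. It is \emph{reduced} if $2$-cells sharing an edge have distinct images. By van Kampen's lemma \cite[Lem~2.17]{MW}, every contractible closed edge-path is the boundary path of a reduced disc diagram. If the path is embedded, then $D$ is a disc.

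Suppose that a compact surface $D$ is divided into polygons, whose corners are assigned angles adding up to $(m-2)\pi$ in each $m$-gon. Let $\theta(y)$ be the total angle at a vertex $y$. Counting the angles gives the Gauss--Bonnet formula
\begin{equation}
\label{eq:GB}
\sum_{y\notin\partial D}\big(2\pi-\theta(y)\big)+\sum_{y\in\partial D}\big(\pi-\theta(y)\big)=2\pi\chi(D).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
Let $E$ be the union of all essential cocompact subcomplexes. No finite union of these is thick, so each edge of $E$ has degree exactly $2$ in $E$. A \emph{sheet} is the union of all the triangles that can be reached from a given one by galleries in $E$. An essential cocompact subcomplex containing one triangle of a sheet $P$ contains all of $P$. Hence the stabiliser of $P$ acts on $P$ cocompactly.

\smallskip
\noindent\textbf{Step 1.} \emph{Each sheet $P$ is homeomorphic to the plane.}
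Let $D\to Y$ be a reduced disc diagram with boundary path in $P$. If we add the translates of its image to an essential cocompact subcomplex containing $P$, the result is still essential. So $D$ maps into $E$. Each triangle of $D$ is joined by a gallery to a triangle with an edge on the boundary path, so $D$ maps into $P$. Thus $P$ is simply connected. No vertex separates $P$, so it follows that the vertex links of $P$ are connected, and $P$ is a surface. By \eqref{eq:GB} and the link condition, it is not a sphere.

\smallskip
\noindent\textbf{Step 2.} \emph{Actions on trees.}
Since $G$ is finitely generated, every cocompact subcomplex lies in a connected one. Let $Z$ be such, with universal cover~$\widetilde Z$. The action of $G$ lifts to an action on $\widetilde Z$ of an extension $G_Z$ of $G$ by $\pi_1Z$, whose vertex stabilisers inject into $G$.

As long as $Z$ has an edge of degree $1$, collapse the adjacent triangle from that edge, and do the same with all its translates. This is consistent, since there are no inversions. We end with an equivariant deformation retract $Z'$ of $Z$, whose triangles form an essential or empty subcomplex. So $Z'$ is the union of a graph and the sheets contained in $Z$. In the preimage of $Z'$ in~$\widetilde Z$, replace each lift of a sheet by the cone over its vertex set. By Step~1 this preserves the homotopy type, so we obtain a tree $\mathcal T_Z$ with an action of $G_Z$ without inversions.

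Let $s_1,\ldots,s_m\in G$, and choose edge-paths $\alpha_i$ from a vertex $p$ to $s_ip$. For $Z$ containing these paths, fix a lift $\tilde p$ of $p$. Let $\tilde s_i\in G_Z$ be the lift of $s_i$ that takes $\tilde p$ to the end of the lift of $\alpha_i$ starting at $\tilde p$. Then:
\begin{itemize}
\item[$(*)$] any given relation among the $s_i$ holds among the $\tilde s_i$ for $Z$ large enough.
\end{itemize}
Indeed, the relation spells a closed path made of translates of the $\alpha_i^{\pm1}$, and it suffices that $Z$ contain a null-homotopy of that path.

\smallskip
\noindent\textbf{Step 3.} \emph{The case where there is a sheet $P$.}
The stabiliser of $P$ acts properly and cocompactly on a plane. By the classification of $2$-orbifolds \cite[\S2]{Sc}, it is virtually $\Z^2$ or has a nonabelian free subgroup. So we may assume that $gP\neq P$ for some $g\in G$. Pick $a$ of infinite order stabilising $P$, and let $b=gag^{-1}$. Choose an edge-path $\alpha$ in $P$ from a vertex $p$ to $ap$, and an edge-path $\gamma$ from $p$ to $gp$. For $Z\supset P\cup\gamma$, use the paths $\alpha$ and $\gamma\cdot g\alpha\cdot (b\gamma)^{-1}$ to define $\tilde a,\tilde b\in G_Z$. These elements stabilise lifts of $P$ and $gP$ respectively, so they fix two distinct vertices of $\mathcal T_Z$. Their nontrivial powers fix no vertex of $\widetilde Z$, hence no edge of $\mathcal T_Z$. By ping-pong, $\tilde a$ and $\tilde b$ satisfy no nontrivial relation. By $(*)$, neither do $a$ and $b$.

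\smallskip
\noindent\textbf{Step 4.} \emph{The case where there are no sheets.}
Let $N$ bound the orders of the stabilisers in $Y$. Now each $G_Z$ is the fundamental group of a graph of finite groups of order $\leq N$. Each of these finite groups has a free action on $N!$ points, unique up to conjugacy. So there is a homomorphism $G_Z\to\Sym(N!)$ that is injective on the vertex groups (see \cite[II.2.6]{Se}). Its kernel acts freely on $\mathcal T_Z$, and so it is a free group.

Let $s_1,\ldots,s_m$ generate $G$, and let $F$ be the free group on these letters. It maps to $G$ and, using the $\tilde s_i$, to $G_Z$. Let $F_0$ be the intersection of the kernels of all homomorphisms $F\to\Sym(N!)$. It has finite index in $F$, and its image in each $G_Z$ is free.

Suppose that $G$ has no nonabelian free subgroup, and let $x,y\in F_0$. Their images in $G$ satisfy a nontrivial relation. By $(*)$, so do their images in some~$G_Z$, which therefore generate a cyclic group. Hence any two elements of the image $G_0$ of $F_0$ in $G$ generate a cyclic group. Being finitely generated, $G_0$ is cyclic, and so $G$ is virtually cyclic.
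\end{proof}

\section{Directed galleries}
\label{sec:directed}

For a triangle $T$ of $Y$, let $V_T$ be the Euclidean plane of vectors parallel to~$T$. For an edge $f\subset T$, let $n_{T,f}\in V_T$ be the outward unit normal to $f$. A step $(T,T')$ crossing $f$ determines an isometry $V_T\to V_{T'}$, which fixes the vectors parallel to $f$ and takes $n_{T,f}$ to $-n_{T',f}$.

\begin{defin}
Let $T_0,\ldots,T_n$ be a gallery crossing the edges $f_1,\ldots,f_n$. Let $v_0\in V_{T_0}$ be a unit vector, and let $v_i\in V_{T_i}$ be its successive images under the above isometries. We say that the gallery \emph{carries} $v_0$ to $v_n$. Its \emph{margin} at $v_0$ is
\[
\min_{1\leq i\leq n}\langle v_{i-1},n_{T_{i-1},f_i}\rangle,
\]
or $\infty$ if $n=0$. The gallery is \emph{directed by $v_0$} if this margin is positive.
\end{defin}

Rotating $v_0$ by an angle $t$ changes the margin by at most $|t|$. If a gallery is directed by $v_0$, then the reversed gallery is directed by $-v_n$. We do not require that a directed gallery contain a straight line segment crossing all the $f_i$.

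\begin{prop}
\label{prop:embedded}
A directed gallery crosses each edge at most once.
\end{prop}

\begin{proof}
The vector $v_k$ points into $T_k$ along $f_k$ and out of $T_k$ along $f_{k+1}$. So $f_k\neq f_{k+1}$, and $T_k$ contains a segment $\sigma_k$ parallel to $v_k$ from the interior of $f_k$ to the interior of $f_{k+1}$. Let $m_k$ be the midpoint of $f_k$.

Suppose that the sequence $f_1,T_1,f_2,\ldots,T_{n-1},f_n$ has two equal terms, and choose them as close to each other as possible. If they are $f_i=f_j$ with $i<j$, let $\gamma$ be the union of the segments $m_km_{k+1}\subset T_k$ for $i\leq k<j$. If they are $T_i=T_j$ with $i<j$, let $\gamma$ be the union of these segments for $i<k<j$ and the segment $m_jm_{i+1}\subset T_i$. In both cases $\gamma$ is an embedded closed curve, with at most one segment in each triangle. We call $m_i$ in the first case, and $m_{i+1},m_j$ in the second case, the \emph{special} vertices of $\gamma$.

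Subdivide $Y$ by adding the vertices and the segments of $\gamma$. We give the corners of the resulting polygons their Euclidean angles, with one exception: at the ends of a segment $m_km_{k+1}$ we use the angles that appear when $T_k$ is cut along $\sigma_k$ instead. All the angles are positive, and they add up to $(m-2)\pi$ in each $m$-gon. The links of the old vertices are unchanged. The link of a new vertex consists of two poles joined by arcs of length $\pi$. So the link condition still holds. At a vertex $m_k$ that is not special, the two edges of $\gamma$ determine the points $-v_{k-1}$ and $v_k$ of the link. They lie in distinct arcs, and their distances from either pole add up to $\pi$. Hence they are at distance $\pi$.

Let $D$ be a reduced disc diagram with boundary path $\gamma$, with the induced angles. It is a disc, and its links immerse in those of the subdivided $Y$. So $\theta\geq 2\pi$ at the interior vertices of $D$. At the boundary vertices we have $\theta\geq\pi$, except for at most two special ones, where $\theta>0$. Thus the left side of \eqref{eq:GB} is $<2\pi$, which is a contradiction.
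\end{proof}

\section{Recurrence}
\label{sec:recurrence}

In this section $Z$ is an essential cocompact subcomplex, and all triangles, galleries and degrees are taken in $Z$. The link condition will play no role.

\begin{prop}
\label{prop:return}
Let $(T,T')$ be a step crossing an edge $e$ of degree $\geq 3$, and let $v\in V_T$ be a unit vector with $\langle v,n_{T,e}\rangle>0$. Then some gallery starting with $(T,T')$ and directed by $v$ ends at a translate $gT$ and carries $v$ to $gv$.
\end{prop}

A \emph{frame} in a triangle $T$ is a unit vector of $V_T$ together with an orientation of $V_T$. The frames in $T$ form two circles, which we equip with the angle metric and the length measure. Frames on different circles are at infinite distance. Galleries carry frames to frames isometrically, and the margin at a frame is the margin at its vector. Given a step $(T,T')$ crossing $f$ and a frame $\xi$ in $T$ with vector $v$, we write $\xi'$ for the image of $\xi$ in $T'$, and we set
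\[
c(\xi)=\langle v,n_{T,f}\rangle,\qquad
\lambda(T,T')=\frac{|f|}{(\deg f-1)\,|G_T\cap G_{T'}|},
\]
where $G_T$ is the stabiliser of $T$. We write $x^+=\max\{x,0\}$.

The first lemma says that the flux out of an invariant set of frames equals the flux into it.

\begin{lemma}
\label{lem:flux}
Let $A$ be a $G$-invariant open set of frames. Then
\[
\sum_{(T,T')}\lambda(T,T')\int_{\xi\in A,\ \xi'\notin A}c(\xi)^+\,d\xi
=\sum_{(T,T')}\lambda(T,T')\int_{\xi\notin A,\ \xi'\in A}c(\xi)^+\,d\xi,
\]
where $(T,T')$ runs over representatives of the finitely many orbits of steps.
\end{lemma}

\begin{proof}
Add to both sides the contribution of the frames with $\xi\in A$ and $\xi'\in A$. Group the steps by their first triangle on the left, and by their second triangle on the right. By the orbit--stabiliser formula, the two sides become
\[
\sum_{T}\frac{1}{|G_T|}\int_{A_T}\ \sum_{f\subset T}|f|\,\langle \pm v,n_{T,f}\rangle^+\,d\xi,
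\]
with the sign $+$ on the left and $-$ on the right. Here $T$ runs over representatives of the orbits of triangles, and $A_T$ is the set of frames of $A$ in $T$. The two integrands are equal, because $\sum_{f\subset T}|f|\,n_{T,f}=0$.
\end{proof}

\begin{lemma}
\label{lem:approx}
Let $(T,T')$ be a step and let $\xi$ be a frame in $T$ with $c(\xi)>0$. For every sufficiently small $\eps>0$, there is a gallery starting with $(T,T')$ that has margin $\geq 8\eps$ at $\xi$ and carries $\xi$ to within $\eps$ of a translate of $\xi$.
\end{lemma}

\begin{proof}
We may assume $8\eps\leq c(\xi)$. Let $R$ be the set of frames to which the translates of $\xi'$ are carried by galleries, possibly trivial, of margin $\geq 8\eps$. It is $G$-invariant, and we need to show that it has a frame within $\eps$ of $\xi$. We apply Lemma~\ref{lem:flux} to the open $\frac{\eps}{2}$-neighbourhood $A$ of $R$.

Suppose that $\eta\in A$ satisfies $c(\eta)\geq 9\eps$ for some step. A frame of $R$ at distance $<\frac\eps2$ from $\eta$ has $c\geq 8\eps$, so its image lies in $R$, and hence $\eta'\in A$. Therefore only the frames with $0<c<9\eps$ contribute to the left side. They form a set of measure $O(\eps)$, so the left side is $O(\eps^2)$.

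If $R$ has no frame within $\eps$ of $\xi$, then the open arc of length $\eps$ centred at $\xi$ is disjoint from $A$, while the step $(T,T')$ carries it into $A$. Then the right side is at least $\lambda(T,T')\,\eps\,c(\xi)/2$. For small $\eps$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:return}]
A \emph{loop} is a gallery from $T$ to a translate $gT$. Its \emph{holonomy} is the isometry of $V_T$ obtained by carrying vectors along the loop and applying $g^{-1}$. It does not depend on the choice of $g$, since there are no inversions. After suitable translations, loops can be concatenated and reversed, so their holonomies form a subgroup $H$ of the orthogonal group $O(V_T)$. Call a loop \emph{good} if it starts with $(T,T')$ and is directed by $v$. It suffices to find a good loop with trivial holonomy.

Parametrise the unit circle of $V_T$ by the signed angle from $v$, so that $v$ corresponds to $0$. Let $\xi$ be a frame with vector $v$. Fix a small $\eps_0>0$ and put $\eps_k=2^{-k}\eps_0$. By Lemma~\ref{lem:approx}, for each $k\geq 0$ there is a good loop $u_k$ with margin $\geq 8\eps_k$ at $0$, whose holonomy is the rotation by an angle $a_k$ with $|a_k|\leq\eps_k$. If some $a_k$ vanishes, we are done, so assume that none does. Set
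\[
I_k=\begin{cases}[-4\eps_k,-2\eps_k]&\text{if } a_k>0,\\ [2\eps_k,4\eps_k]&\text{if } a_k<0.\end{cases}
\]

\smallskip
\noindent\textbf{Step 1.} \emph{There is a good loop $w_0$ whose holonomy is a reflection taking $0$ into~$I_0$.}

Let $C$ be the closure of the set of frames to which the translates of $\xi'$ are carried by galleries that they direct. We claim that for any step and any frame $\eta$ with $c(\eta)\neq 0$ we have
\begin{equation}
\label{eq:inv}
\eta\in C\iff\eta'\in C.
\end{equation}
Reversing the step if necessary, we may assume $c(\eta)>0$. The implication from left to right holds because $c>0$ is an open condition. Consequently, a gallery directed by a frame of $C$ carries it to a frame of $C$. If now $\eta'\in C$, then by Lemma~\ref{lem:approx} there are frames of $C$ arbitrarily close to $\eta$, and so $\eta\in C$. This proves \eqref{eq:inv}.

Consider any loop, with holonomy $h$. For all but finitely many frames $\eta$ in $T$ we have $c\neq0$ at each step of the loop, and then $\eta\in C$ implies $h\eta\in C$ by \eqref{eq:inv}. The rotations of $\xi$ by the angles $a_k$ belong to $C$, differ from $\xi$, and converge to $\xi$. It follows that $h\xi\in C$ for every $h\in H$.

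The group $H$ contains the rotations by the $a_k$. It also contains the reflection in $e$, which is the holonomy of the loop $T,T',T'',T$, where $T''$ is a third triangle containing $e$. So $H$ is dense in $O(V_T)$, and $C$ contains all the frames in $T$. In particular, some good loop carries $\xi$ to a translate of a frame with the opposite orientation and with vector in the interior of $I_0$. This is the required $w_0$. Let $\mu>0$ be its margin at $0$.

\smallskip
\noindent\textbf{Step 2.} \emph{For each $k$ there is a good loop $w_k$ with margin $\geq\min\{\mu,8\eps_k\}$ at~$0$, whose holonomy is a reflection taking $0$ to a point $t_k\in I_k$.}

Suppose that $w_k$ has been constructed. The interval $I_{k+1}$ is contained in $[-2\eps_k,2\eps_k]$ and has length $\eps_k\geq|a_k|$. By the choice of $I_k$, the progression $t_k,\ t_k+a_k,\ t_k+2a_k,\ldots$ reaches a point $t_k+ja_k\in I_{k+1}$ without leaving $[-4\eps_k,4\eps_k]$. At all the points of the latter interval, $u_k$ has margin $\geq 4\eps_k=8\eps_{k+1}$. So we can take for $w_{k+1}$ the loop $w_k$ followed by $j$ copies of $u_k$.

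\smallskip

To finish the proof, choose $k$ with $8\eps_k\leq\mu$. Since $|t_k|\leq 4\eps_k$, the loop $w_k$ is directed by $t_k$ as well as by $0$. Hence $w_k$ traversed twice is a good loop. Its holonomy is the square of a reflection, and so it is trivial.
\end{proof}

\section{Free subgroups}
\label{sec:free}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
In a thick cocompact subcomplex, choose distinct triangles $T_1,T_2,T_3$ with a common edge $e$, and write $n_i=n_{T_i,e}$. For $i\neq j$, the step $(T_j,T_i)$ carries $n_j$ to $-n_i$. Say that $g\in G$ \emph{has type $(i,j)$} if some gallery from $T_i$ to $gT_j$ is directed by $-n_i$ and carries $-n_i$ to $gn_j$. An element might have several types or none. We have the following.
\begin{enumerate}[(i)]
\item For $i\neq j$ there is an element of type $(i,j)$. This is Proposition~\ref{prop:return} applied to the step $(T_j,T_i)$ and the vector $n_j$.
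\item If $g$ has type $(i,j)$, then $g^{-1}$ has type $(j,i)$. Indeed, reverse the gallery and translate it by $g^{-1}$.
\item If $g$ has type $(i,j)$ and $h$ has type $(k,l)$ with $j\neq k$, then $gh$ has type $(i,l)$. Indeed, follow the first gallery by the step $(gT_j,gT_k)$ and then by the $g$-translate of the second gallery.
\item If $g$ has a type, then $g\neq 1$. Indeed, the gallery remains directed after we add a step across $e$ at its beginning and a step across $ge$ at its end. So $ge\neq e$ by Proposition~\ref{prop:embedded}.
\end{enumerate}

Let $x$ have type $(1,2)$. Let $y$ be the product of an element of type $(3,1)$ and an element of type $(2,3)$. By (ii) and (iii), both $y$ and $y^{-1}$ have type $(3,3)$, and each $x^n$ with $n\neq 0$ has type $(1,2)$ or $(2,1)$. A nontrivial reduced word in $x$ and $yxy^{-1}$ is a nonempty product in which such powers $x^n$ alternate with $y^{\pm1}$. By (iii) it has a type, and by (iv) it is nontrivial in $G$. Therefore $x$ and $yxy^{-1}$ generate a free group of rank $2$.
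\end{proof}

\end{document}
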